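\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Almost equal neighbourhoods]{Almost equal neighbourhoods and small cuts in vertex-primitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E18; Secondary 05C40, 20B15}
\keywords{vertex-primitive digraphs, edge cuts, atoms}

\begin{abstract}
We give a short proof of a theorem of Spiga and Verret on vertex-primitive digraphs in which two vertices have almost equal neighbourhoods. The proof also shows that the graph of small valency provided by their theorem can be taken to be the one joining the vertices whose neighbourhoods differ least.
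\end{abstract}

\maketitle

\section{Introduction}
Throughout, sets and groups are finite; our terminology is collected in Section~\ref{sec:prelim}. Let $\Gamma$ be a vertex-primitive digraph of valency $d$ on a set $\Omega$. For $i\geq 0$, put
$$\Gamma_i:=\{(\alpha,\beta)\in\Omega\times\Omega:|\Gamma(\alpha)\cap\Gamma(\beta)|=d-i\}.$$
Thus $\Gamma_i$ is a graph, and $(\alpha,\beta)\in\Gamma_i$ exactly when $|\Gamma(\alpha)\setminus\Gamma(\beta)|=i$.

Spiga and Verret~\cite{SV} showed that $\Gamma$ is severely restricted if $\Gamma_i$ is nonempty for some small positive $i$, and they used this to settle a problem of Ara\'ujo and Cameron on synchronising groups. We prove their theorem in the following form.

\begin{theorem}\label{theorem:main}
Let $\Gamma$ be a vertex-primitive digraph on $\Omega$, of order $n$ and valency $d$, which is neither $\emptyset$ nor $\Omega\times\Omega$. Let $\kappa$ be the least positive integer with $\Gamma_\kappa\neq\emptyset$. Then at least one of the following holds:
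\begin{enumerate}
\item $\Gamma_0\cup\Gamma_\kappa=\Omega\times\Omega$ and $(n-1)(d-\kappa)=d(d-1)$; \label{partone}
\item $\kappa\leq d-1$ and the valency of $\Gamma_\kappa$ is at least $1$ and at most $\kappa^2+\kappa$. \label{parttwo}
\end{enumerate}
\end{theorem}

In~\cite[Theorem~1.1]{SV}, part~(\ref{parttwo}) says only that some $\Gamma_i$ with $\kappa\leq i\leq d-1$ has valency in this range. The proof there finds $i$ by bounding the gaps between the indices of the nonempty $\Gamma_i$, estimating a weighted sum of all their valencies, and optimising a rational function of two parameters. We avoid these steps by working with $\Gamma_\kappa$ alone. If it has valency $k$, then exactly $\kappa k$ of its edges leave each in-neighbourhood of $\Gamma$. When $k>\kappa^2+\kappa$, such a small cut gives rise to a block of imprimitivity, unless one of its sides has at most $\kappa$ vertices.

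The block is found by the classical method of atoms, due to Mader~\cite{Mader} and Watkins~\cite{Watkins}. The closest earlier work is that of Hamidoune, Llad\'o, Serra and Tindell~\cite{HLST} and of van den Heuvel and Jackson~\cite{HJ}, on cuts with two large sides in vertex-transitive graphs. Our Lemma~\ref{lemma:cut} is a variant of their results, and its case $t=1$ follows from theorems of Mader and Tindell (see~\cite[Section~1]{DM}). We claim no novelty for this method, only for its application to Theorem~\ref{theorem:main}. The proof below uses none of the cited results.

Theorem~\ref{theorem:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:othercase}, we note that part~(\ref{partone}) is needed only when $d\in\{1,n-1\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs}
By a \emph{digraph} on $\Omega$ we mean a subset $\Gamma$ of $\Omega\times\Omega$; its \emph{order} is $|\Omega|$. The \emph{neighbourhood} and \emph{in-neighbourhood} of a vertex $v\in\Omega$ are
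$$\Gamma(v):=\{u:(v,u)\in\Gamma\}\quad\text{and}\quad\Gamma^{-1}(v):=\{u:(u,v)\in\Gamma\}.$$
We say that $\Gamma$ has \emph{valency} $d$ if all its neighbourhoods have size $d$. A \emph{loop} is a pair $(v,v)$, and a \emph{graph} is a symmetric digraph. The \emph{complete graph} consists of all pairs other than loops.

Given a graph $\Lambda$ on $\Omega$ and $X\subseteq\Omega$, a pair $(\alpha,\beta)\in\Lambda$ \emph{leaves} $X$ if $\alpha\in X$ and $\beta\notin X$. We write $\partial(X)$ for the number of pairs of $\Lambda$ leaving $X$. As $\Lambda$ is symmetric, $\partial(X)=\partial(\Omega\setminus X)$.

\subsection{Groups}
A transitive permutation group on $\Omega$ is \emph{primitive} if the only partitions of $\Omega$ that it preserves are $\{\Omega\}$ and the partition into singletons. In that case, every $A\subseteq\Omega$ with $1<|A|<|\Omega|$ has an image $A^g\neq A$ which meets $A$, since otherwise the images of $A$ would form another invariant partition. A digraph $\Gamma$ is \emph{vertex-primitive} if its automorphism group $\Aut(\Gamma)$ is primitive.

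(In~\cite{SV}, the trivial group on two points also counts as primitive. This adds no case to Theorem~\ref{theorem:main}: a digraph of order $2$ and valency $1$ for which $\kappa$ exists is complete or consists of two loops, so its automorphism group is transitive.)

\subsection{Two standard facts}
\begin{lemma}\label{lemma:basic}
Let $\Gamma$ be a vertex-primitive digraph of order $n$ and valency $d$, with $0<d<n$. Then every in-neighbourhood has size $d$, and distinct vertices have distinct neighbourhoods.
\end{lemma}
\begin{proof}
The $n$ in-neighbourhoods have equal sizes by transitivity, and these sizes add up to $|\Gamma|=nd$. Having the same neighbourhood is an $\Aut(\Gamma)$-invariant equivalence relation. If it had only one class, every in-neighbourhood would have size $0$ or $n$. Its classes are therefore singletons.
\end{proof}

\begin{lemma}\label{lemma:submodular}
In any graph, $\partial(X\cap Y)+\partial(X\cup Y)\leq\partial(X)+\partial(Y)$ for all sets of vertices $X$ and $Y$.
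\end{lemma}
\begin{proof}
A pair leaving $X\cap Y$ or $X\cup Y$ leaves $X$ or $Y$. A pair leaving both $X\cap Y$ and $X\cup Y$ leaves both $X$ and $Y$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{sec:proof}

\begin{lemma}\label{lemma:cut}
Let $\Lambda$ be a vertex-primitive graph without loops on $\Omega$, of order $n$ and valency $k$, and let $t$ be a positive integer. If some $B\subseteq\Omega$ satisfies $t<|B|<n-t$ and $\partial(B)\leq tk$, then $k\leq t^2+t$.
\end{lemma}
\begin{proof}
Suppose that $k>t^2+t$. Call $X\subseteq\Omega$ \emph{admissible} if $t<|X|<n-t$. Choose an admissible set $A$ with $\partial(A)$ as small as possible and, subject to this, with $a:=|A|$ as small as possible. Comparing $A$ with $B$ and with $\Omega\setminus A$ gives $\partial(A)\leq tk$ and $a\leq n-a$.

Each vertex of $A$ has at least $k+1-a$ neighbours outside $A$. If $a\leq k-t$, then $a$ and $k+1-a$ are both at least $t+1$ and have sum $k+1$, so
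$$\partial(A)\geq a(k+1-a)\geq(t+1)(k-t)=tk+(k-t^2-t)>tk,$$
which is false. Hence $a>k-t\geq t^2+1\geq 2t$.

By primitivity, there is $g\in\Aut(\Lambda)$ such that $A\cap A^g$ and $A\setminus A^g$ are both nonempty. As $a>2t$, one of these two sets has more than $t$ elements. We may thus choose $C\in\{A^g,\Omega\setminus A^g\}$ with $t<|A\cap C|<a$. For either choice, $\partial(C)=\partial(A)$ and $|C|\leq n-a$. It follows that
$$t<|A\cap C|\leq|A\cup C|=a+|C|-|A\cap C|<n-t,$$
so $A\cap C$ and $A\cup C$ are admissible. The choice of $A$ now gives $\partial(A\cap C)>\partial(A)$ and $\partial(A\cup C)\geq\partial(A)=\partial(C)$, contradicting Lemma~\ref{lemma:submodular}.
\end{proof}

Now let $\Gamma$ be as in Theorem~\ref{theorem:main}, so that $0<d<n$. By Lemma~\ref{lemma:basic}, $\kappa$ exists and $\Gamma_0$ consists of the loops. The graph $\Gamma_\kappa$ is nonempty, has no loops and is preserved by $\Aut(\Gamma)$. It is therefore vertex-primitive, of some valency $k\geq1$. From now on, $\partial$ refers to $\Gamma_\kappa$.

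Each of the $nk$ pairs $(\alpha,\beta)\in\Gamma_\kappa$ leaves $\Gamma^{-1}(v)$ for exactly $\kappa$ vertices $v$, namely those in $\Gamma(\alpha)\setminus\Gamma(\beta)$. Hence $\sum_{v\in\Omega}\partial(\Gamma^{-1}(v))=\kappa nk$, and the $n$ summands are equal by transitivity. Fixing an in-neighbourhood $B$ of $\Gamma$, we have
\begin{equation}\label{eq:cut}
|B|=d\quad\text{and}\quad\partial(B)=\kappa k.
\end{equation}

If $\kappa<d<n-\kappa$, then Lemma~\ref{lemma:cut} with $t=\kappa$ gives $k\leq\kappa^2+\kappa$, and part~(\ref{parttwo}) holds.

Otherwise, all distinct vertices $\alpha$ and $\beta$ satisfy
\begin{equation}\label{eq:squeeze}
\kappa\leq|\Gamma(\alpha)\setminus\Gamma(\beta)|\leq\min\{d,n-d\}\leq\kappa.
\end{equation}
Thus $\Gamma_\kappa$ is complete, that is, $\Gamma_0\cup\Gamma_\kappa=\Omega\times\Omega$, and \eqref{eq:cut} reads
\begin{equation}\label{eq:complete}
d(n-d)=\kappa(n-1).
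\end{equation}
Subtracting both sides from $d(n-1)$ gives $d(d-1)=(n-1)(d-\kappa)$, so part~(\ref{partone}) holds.\hfill\qed

\begin{remark}
The bound $\kappa^2+\kappa$ is attained for every $\kappa\geq1$. Take a prime $p>2^{\kappa+1}$, let $S:=\{1,2,4,\ldots,2^\kappa\}\subseteq\ZZ_p$ and define $\Gamma$ on $\ZZ_p$ by $\Gamma(v):=v+S$. This digraph is vertex-primitive, of valency $\kappa+1$. The $\kappa^2+\kappa$ differences of distinct elements of $S$ are pairwise distinct. Hence each neighbourhood meets exactly $\kappa^2+\kappa$ others, each in a single vertex.
\end{remark}

\section{The case $\Gamma_0\cup\Gamma_\kappa=\Omega\times\Omega$}\label{sec:othercase}

Apart from two extreme valencies, the digraphs in part~(\ref{partone}) of Theorem~\ref{theorem:main} also satisfy part~(\ref{parttwo}).

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{theorem:main}, if $2\leq d\leq n-2$, then part~{\rm(\ref{parttwo})} holds.
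\end{corollary}
\begin{proof}
If part~(\ref{parttwo}) fails, then we are in the second case of the proof above. By \eqref{eq:squeeze}, $\kappa=\min\{d,n-d\}$, so \eqref{eq:complete} gives $\max\{d,n-d\}=n-1$. Hence $d\in\{1,n-1\}$.
\end{proof}

In particular, if $\Gamma_0\cup\Gamma_\kappa=\Omega\times\Omega$ and $2\leq d\leq n-2$, then $\Gamma_\kappa$ has valency $n-1$ and so $n\leq\kappa^2+\kappa+1$. This recovers a bound obtained by a separate calculation in~\cite[Section~5]{SV}.

\end{document}
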